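\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

{\theoremstyle{definition}\newtheorem{df}{Definition}[section]}
\newtheorem{lm}[df]{Lemma}
\newtheorem{theo}[df]{Theorem}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\DREG}{\mathrm{DREG}}
\newcommand{\Peb}{\mathrm{Peb}}
\newcommand{\slot}{\diamond}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\QEDB}{\hfill$\square$}

\begin{document}

\begin{center}
{\LARGE Pebbles Do Not Make\\[2mm] Tree-Walking Automata Deterministic}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract.}
A tree language is exhibited that is accepted by a nondeterministic
tree-walking automaton without pebbles, but by no deterministic
tree-walking automaton with nested pebbles, whatever their number. Hence
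pebble automata cannot be determinized, and on ranked trees first-order
logic with deterministic transitive closure is weaker than first-order
logic with positive transitive closure. The language is not even accepted
by a pebble automaton of bounded ambiguity. Its complement is not accepted
by any pebble automaton that uses nondeterminism only while no pebble is on
the tree.

\section*{Introduction}

A finite automaton that walks on a tree can run some recursive programs
without a pushdown. It calls a procedure by moving to a son, and when the
call is over, the number of that son tells it where to resume. The tree
thus keeps the return addresses. It does not keep the local variables, and
one may ask how much additional storage is needed to make up for this.

In Engelfriet's framework of grammars and automata with storage \cite{Eng},
these automata, which go back to \cite{AhoUll}, are the acceptors over the
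storage type Tree-walk. Two extremes are recorded in Sections 3(7) and 6(6)
of that paper. With a pushdown that moves along with the head, all regular
tree languages are accepted. With no additional storage this fails, and
moreover the deterministic automata are weaker than the nondeterministic
ones; these are theorems of Boja\'nczyk and Colcombet
\cite{BojCol1,BojCol2}.

Between the extremes lie the \emph{pebble automata} of Engelfriet and
Hoogeboom \cite{EngHoo1}, which may mark a bounded number of nodes in a
last-in first-out fashion. Their importance comes from logic. Deterministic
pebble automata have the power of first-order logic with deterministic
transitive closure, and nondeterministic ones that of first-order logic
with positive transitive closure \cite{EngHoo2}. Here closures are taken of
relations between single nodes. If tuples of nodes are allowed, the two
logics define deterministic and nondeterministic logarithmic space. So the
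question whether pebble automata can be determinized is the one-head
version of the question whether $\mathrm{L}=\mathrm{NL}$.

This question was left open in \cite{EngHoo2,BSSS}. The best result known
to us is due to Boja\'nczyk, Samuelides, Schwentick, and Segoufin
\cite{BSSS}: for every $k$ there is a nondeterministic tree-walking
automaton that no deterministic automaton with $k$ pebbles can simulate.
As that automaton depends on $k$, it remained possible that nondeterminism
can always be traded for sufficiently many pebbles. We show that it cannot.
We define one tree language $L$, accepted by a nondeterministic
tree-walking automaton without pebbles, and prove two results about it.

(1) \emph{No deterministic pebble automaton accepts $L$.} Neither does an
unambiguous one, nor one with a bounded number of accepting computations on
every tree. In particular, the two transitive closure logics differ on
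trees.

(2) \emph{The complement of $L$ is not accepted by any pebble automaton that
is deterministic whenever a pebble is on the tree.} Such an automaton may
be viewed as a nondeterministic tree-walking automaton that has arbitrary
deterministic pebble automata as look-ahead tests.

For automata without pebbles, the separation of unambiguous from
nondeterministic automata and the failure of complementation are due to
Martynova and Okhotin \cite{MarOkh}. We do not settle whether arbitrary
nondeterministic pebble automata are closed under complement.

The proof does not use the earlier lower bounds. It measures how much of
the behavior of an automaton is lost when a tree outside $L$ is replaced by
a tree inside $L$. From such pairs of trees we build a larger pair for
which the loss is at most $8/9$ times as large, and we repeat this until
nothing is lost. The construction works even if the automaton has a
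different program at every node, and this allows us to dispose of the
pebbles one by one.

Three ideas come from elsewhere. Nesting indistinguishable trees, one layer
for each pebble, is the method of \cite{BSSS} and \cite{tCaSeg}. The
language $L$ is a recursive relative of the reachability problems of Sakoda
and Sipser \cite{SakSip}. The counting argument of Section~\ref{s:chain}
was prompted by the recent exponential lower bound for complementing
two-way automata on strings \cite{OAI}. We prove what we need from scratch,
and claim no priority for this type of argument on strings.

\subsection*{Organization of the paper}

The automata and the language $L$ are defined in Section~\ref{s:def}.
Section~\ref{s:chain} contains the counting argument, which concerns
two-way paths in strings. In Section~\ref{s:net} it is iterated on trees.
These two sections deal with finite graphs only. The pebbles are treated in
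Section~\ref{s:peb}, and the main results are collected in
Section~\ref{s:main}.

\subsection*{Notation}

Trees are finite and over a ranked alphabet. A \emph{context} $C$ is a tree
with one hole, and $Ct$ is the result of putting the tree $t$ in the hole.
We use the elementary closure properties of regular tree languages, and the
fact that a regular tree language $T$ has finitely many quotients
$\{t\mid Ct\in T\}$, see \cite{GecSte}. Graphs are finite and directed, and
a path may visit a vertex more than once.

\section{Pebble automata and the language $L$}\label{s:def}

\subsection{Definitions}

A configuration of the storage type Tree-walk of \cite{Eng} is a tree
together with one of its nodes, the position of the head. The predicates
test the label of that node, its son number, and whether it is the root.
The instructions are $\mathrm{down}_i$, up, and stay.

\begin{df}
For $k\ge0$, the storage type $\Peb_k$ extends Tree-walk with a list of at
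most $k$ nodes, initially empty. The $i$-th node of the list carries
\emph{pebble}~$i$. The new predicates test whether pebble $i$ is on the
current node. The instruction \emph{drop} appends the current node to the
list. The instruction \emph{lift} removes the last node of the list, and is
defined only when that node is the current one. A \emph{$k$-pebble
automaton} is a nondeterministic finite-state program over $\Peb_k$, and a
\emph{tree-walking automaton} is a $0$-pebble automaton. \QEDB
\end{df}

In the terminology of \cite{Eng} these are the $\REG(\Peb_k)$ d-acceptors.
Their class of tree languages is written $\alpha$-$\REG(\Peb_k)$, or
$\alpha$-$\DREG(\Peb_k)$ in the deterministic case.

A computation starts at the root in the initial state $q_{\mathrm{in}}$. We
let the automaton accept by moving up from the root into a state
$q_{\mathrm{f}}$, with no pebbles on the tree; this ends the computation.
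The other usual conventions reduce to this one, because the pebbles can be
collected by deterministic depth-first searches. For $c\ge1$, an automaton
is \emph{$c$-ambiguous} if it has at most $c$ accepting computations on
every tree. A deterministic automaton is $1$-ambiguous.

An \emph{excursion of type} $(v,p,q)$ is a sequence of steps that starts in
state $p$ by dropping pebble~1 on node $v$, and ends when that pebble is
next lifted, in state $q$. Thus a computation consists of excursions and of
\emph{plain steps}, during which no pebble is on the tree. An automaton has
\emph{$c$-ambiguous excursions} if on every tree it has at most $c$
excursions of each type. This does not follow from $c$-ambiguity, since an
excursion need not belong to an accepting computation.

Let $A$ be a $k$-pebble automaton over $\Sigma$, with $k\ge1$, and let
$\Sigma^\bullet$ be $\Sigma$ together with a marked copy of every symbol.
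For all states $p,q$ there is a $(k-1)$-pebble automaton $A_{pq}$ over
$\Sigma^\bullet$ whose accepting computations on a tree with one marked node
$v$ correspond one-to-one to the excursions of type $(v,p,q)$. It searches
deterministically for the mark and then simulates $A$, using the mark as
pebble~1.

The only fact about pebble automata that we need for the lower bounds is
that they accept regular tree languages \cite{EngHoo1}.

\subsection{The language}

Let $\Omega$ consist of $0$, $1$, and $\#$, of rank $0$, and of $\gamma$ and
$\sigma$, of rank $19$.

\begin{df}
\emph{Expressions} and \emph{lists} are defined simultaneously. An
expression is $0$, $1$, or a tree
\[
\gamma(a_1,\dots,a_9,\;b_1,\dots,b_9,\;\ell),
\]
and a list is $\#$ or a tree
\[
\sigma(x_1,\dots,x_9,\;y_1,\dots,y_9,\;\ell),
\]
where the $a_i,b_j,x_i,y_j$ are expressions and $\ell$ is a list. So a list
is a sequence of \emph{cells}, each with its own $x_1,\dots,x_9$ and
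$y_1,\dots,y_9$. The $a_i$ and $b_j$ are called \emph{selectors}.

The expressions $0$ and $1$ have \emph{value} $0$ and $1$, respectively. An
expression with root $\gamma$ has value $1$ if there are $i$, $j$, and a
cell of its list such that $a_i$, $x_i$, $y_j$, and $b_j$ all have value
$1$. Otherwise it has value $0$. The language $L$ is the set of expressions
of value $1$. \QEDB
\end{df}

\begin{lm}\label{l:upper}
$L$ is accepted by a tree-walking automaton.
\end{lm}

\begin{proof}
Being an expression is a condition on the label and the son number of each
node, and is checked by a depth-first search. Then the automaton
\emph{calls} the root. A call of a leaf $1$ \emph{returns} at once, and a
call of a leaf $0$ blocks. At a call of a node labeled $\gamma$, the
automaton chooses $i$ and calls $a_i$. When a call returns at the root, it
accepts. When a call returns elsewhere, the son number and the label of the
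father determine which of the following applies.
\begin{itemize}\setlength{\itemsep}{0pt}
\item After $a_i$: walk down the list to some cell, and call its $x_i$.
\item After $x_i$: choose $j$, and call $y_j$ of the same cell.
\item After $y_j$: walk up to the nearest $\gamma$ above the cell, and call
its $b_j$.
\item After $b_j$: move to the father and return there.
\end{itemize}
By induction on expressions, a call can return if and only if the called
expression has value $1$.
\end{proof}

The reason that $L$ is hard is that only $18$ subexpressions of a cell are
responsible for $81$ different events, one for each pair $(i,j)$.

\section{Chains of idempotents}\label{s:chain}

A \emph{box} is a graph with disjoint sets of \emph{entries} and
\emph{exits}; none of its edges ends in an entry or starts in an exit. Its
\emph{relation} consists of the pairs (entry, exit) that are joined by a
path. A box is built into a larger graph through its entries and exits
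only. Paths of the larger graph then run through it in \emph{passages},
each from an entry to an exit. Replacing the box by another one with the
same relation does not affect reachability outside it, and we often
identify a box with its relation.

\begin{df}
A \emph{rectangle} of a relation $f$ is a set $X\times Y\subseteq f$. The
\emph{loss} $\delta(f,g)$ is the least number of rectangles of $f$ whose
union contains $f-g$. \QEDB
\end{df}

Thus $\delta(f,g)=0$ means $f\subseteq g$. Rectangles and vertices can be
turned into each other. Every vertex $v$ of a box \emph{determines} the
rectangle
\[
\{\text{entries from which $v$ is reachable}\}\times
\{\text{exits reachable from $v$}\}.
\]
Conversely, for a rectangle $X\times Y$ we may add to the box a new vertex,
its \emph{junction}, with edges from all of $X$ and to all of $Y$. This does
not change the relation, and any passage whose pair is in $X\times Y$ can be
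rerouted through the junction.

\begin{lm}\label{l:subst}
Let a box with relation $f$ contain edge-disjoint boxes $f_1,\dots,f_n$, and
let $g_i$ have the same entries and exits as $f_i$. There is a family of at
most $\sum_i\delta(f_i,g_i)$ rectangles of $f$ that covers every pair that
disappears from $f$ when some of the $f_i$ are replaced by the
corresponding $g_i$.
\end{lm}

\begin{proof}
Add the junctions of $\delta(f_i,g_i)$ rectangles that cover $f_i-g_i$, for
every $i$, and take the rectangles of $f$ that they determine. A path for a
disappearing pair has a passage in some $f_i-g_i$, and so it can be
rerouted through one of these junctions.
\end{proof}

Let $Q$ be a finite set. A \emph{diagram} over $Q$ is the relation of a box
that has a copy of $Q$ as entries and a copy of $Q$ as exits on its left
side, and likewise on its right side. A string of diagrams is made into a
box by identifying, at every \emph{cut} between two neighbors, the exits of
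each with the entries of the other. The relation of this box is the
\emph{product} of the string. In this way the diagrams form a finite
semigroup. We fix a number $\omega\ge1$, depending on $Q$ only, such that
$f^\omega$ is idempotent for every diagram $f$.

A pair or passage is \emph{rightward} if it leads from the left side to the
right side, \emph{leftward} if it does the opposite, and a \emph{turn}
otherwise.

The next lemma says that the total loss along a chain of idempotents is
bounded independently of the length of the chain.

\begin{lm}\label{l:chain}
Let $e,z_1,\dots,z_r$ be diagrams, with $e$ idempotent. Suppose that there
are $m$ rectangles of $e$ whose union contains $e-z_i$ for every $i$. Define
$e_0=e$ and $e_i=(e_{i-1}z_ie_{i-1})^\omega$. Then
\[
\sum_{i=1}^{r}\delta(e_{i-1},e_i)\le 4m .
\]
\end{lm}

\begin{proof}
Since $e_i=e_{i-1}e_i=e_ie_{i-1}$, every turn of $e_{i-1}$ is in $e_i$. By
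symmetry it therefore suffices to cover the rightward pairs of the sets
$e_{i-1}-e_i$ with $2m$ rectangles in total.

By a \emph{word} we mean a nonempty string over $\{e,z_1,\dots,z_r\}$, or
its product. We write $[f]$ for a box $f$ to which the junctions under
discussion are added. A rectangle of $f$ is \emph{permanent} if, for every
word $u$, there is a path in $[f]\,u\,[f]$ from its junction in the first
box to its junction in the last.

For each $i$ we construct a finite family $\J_i$ of rectangles of $e_i$ that
covers all rightward pairs of $e_i$. It consists of permanent rectangles
and of $n_i$ further ones, which we call \emph{ordinary}. We will have
$n_0=m$, and the rightward pairs of $e_{i-1}-e_i$ will be covered by at most
$2(n_{i-1}-n_i)$ rectangles of $e_{i-1}$. Summing over $i$ then proves the
lemma.

\smallskip
\emph{The family $\J_0$.} Put the junctions of the $m$ given rectangles in
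the middle box of $e\,[e]\,e$. The rectangles of $e$ that they determine are
the ordinary members of $\J_0$.

Consider a rightward pair that is in none of them, and a path for it in
$e^n$, where $n=|Q|+2$. Every passage of this path through a box other than
the first and the last belongs to $e^-=e\cap z_1\cap\dots\cap z_r$. Take the
part of the path that ends at the first entry into the last box, and starts
at the last exit from the first box before that. This part uses passages in
$e^-$ only. It arrives at each of the $n-1$ cuts for the first time moving
to the right, and at two of them it does so in the same element $q$ of $Q$.
Hence there is a path $\pi$, with all its passages in $e^-$, from the
rightward vertex $q$ at one cut to the rightward vertex $q$ at the cut that
is $d\ge1$ boxes further on. It stays within $n$ boxes of its start.

Let $\rho$ be the rectangle of $e$ determined by the rightward vertex $q$ at
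the cut of $e\cdot e$. This is also the rectangle determined by that vertex
between $e^a$ and $e^b$, for any $a,b\ge1$. So $\rho$ contains the given
pair. To see that $\rho$ is permanent, let $u$ be a word and consider
\[
(e^n\cdot e^n)\;u\;(e^{a}\cdot e^n),
\]
where $a\ge1$ is chosen such that the number of boxes between the two dots
is a multiple of $d$. Every box in this string contains $e^-$. So shifted
copies of $\pi$ lead from $q$ at the first dot to $q$ at the second. This
gives the required path between the junctions of $\rho$ in $[e]\,u\,[e]$. We
put all these $\rho$ in $\J_0$.

\smallskip
\emph{From $\J_{i-1}$ to $\J_i$.} Write $f=e_{i-1}$, $g=e_i$, and
$\J=\J_{i-1}$. Then $fg=gf=gg=g$. Consider the strings
\[
S_N=g\,([f]\,g)^N ,
\]
where every $[f]$ has the junctions of $\J$. For $\rho\in\J$, let
$\hat\rho$ be the rectangle of $g$ determined by a junction of $\rho$ in
$S_N$. It depends neither on $N$ nor on the occurrence of the junction,
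because the strings to the left and to the right of any $[f]$ have product
$g$. If $\rho$ is permanent then so is $\hat\rho$, as one sees from
$(g[f]g)\,u\,(g[f]g)$.

Write $\rho\to\rho'$ if in some $S_N$ there is a path, possibly empty, from
a junction of $\rho$ to a junction of $\rho'$. Paths can be shifted into
longer strings, so this is a preorder. Its equivalence classes will be
called \emph{classes}. If $\rho\to\rho'$, then every entry that reaches
$\rho$ reaches $\rho'$, and every exit reachable from $\rho'$ is reachable
from $\rho$. Hence $\hat\rho$ depends on the class of $\rho$ only. Say that
$\rho$ \emph{recurs} if in some $S_N$ there is a path from a junction of
$\rho$ to a junction of $\rho$ further to the right.

The permanent members of $\J_i$ are the $\hat\rho$ for the permanent members
$\rho$ of $\J$. In addition, $\J_i$ has one ordinary member $\hat\rho$ for
each class that consists of ordinary members and contains a recurring
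$\rho$.

To see that $\J_i$ covers a rightward pair of $g$, take a path for the pair
in $S_N$ with $N>|\J|$. Reroute every rightward passage through a box $[f]$
via a junction. The first rightward passages through the $N$ boxes occur in
their left-to-right order, and two of them use the same $\rho$. So $\rho$
recurs and the pair is in $\hat\rho$, which is a member of $\J_i$.

\smallskip
\emph{The loss.} Call $\rho\in\J$ \emph{safe} if it is a permanent member,
or if it recurs and is alone in its class. We claim that for a safe $\rho$
there is a path in $[f]\,g\,[f]$ from its first junction to its second.

For permanent $\rho$ this holds by definition. In the other case, by
repeating a path that witnesses recurrence, we obtain a path between two
junctions of $\rho$ that have at least two consecutive boxes $[f]$ strictly
between them; call these $F$ and $F'$, from left to right. Reroute all
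rightward passages through boxes $[f]$ via junctions. Each junction on the
path is in the class of $\rho$, and so is a junction of $\rho$. Take the
first rightward passage through $F'$, and the last rightward passage through
$F$ before it. Between these two the path does not leave the string
$F\,g\,F'$. This proves the claim.

By the claim, every rightward pair in a safe rectangle belongs to $fgf=g$.
So the rightward pairs of $f-g$ are covered by the unsafe members of $\J$.
Let there be $b$ of them; all are ordinary. A class of unsafe members
contributes an ordinary member to $\J_i$ only if it has at least two
elements. Hence $n_i\le(n_{i-1}-b)+b/2$, that is, $b\le2(n_{i-1}-n_i)$.
\end{proof}

\section{Networks on trees}\label{s:net}

We now consider tree-walking automata that may have a different program at
every node. They are meant to run on a fixed tree, of which only some leaves
vary.

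\begin{df}
A \emph{template} is a tree that may have leaves with the special label
$\slot$, called \emph{slots}. A \emph{filling} $\varphi$ assigns $0$ or $1$
to every slot. A \emph{shape} is a template that becomes an expression when
a filling is written into its slots. The value of that expression is the
\emph{value} of the filling. \QEDB
\end{df}

\begin{df}
A \emph{network} over $Q$ on a template has, for every node $v$, two copies
$v\dn$ and $v\up$ of $Q$ as vertices. If $v$ is not a slot and has sons
$v_1,\dots,v_n$, the network has an arbitrary set of edges
\[
\text{from}\quad v\dn\cup v_1\up\cup\dots\cup v_n\up
\qquad\text{to}\quad v\up\cup v_1\dn\cup\dots\cup v_n\dn .
\]
For a slot $v$ it has two arbitrary sets of edges from $v\dn$ to $v\up$, one
for $0$ and one for $1$. A filling $\varphi$ selects one of the two sets at
every slot. The result is a box, with entries $v\dn$ and exits $v\up$ for
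the root $v$. Its relation is denoted $R(\varphi)\subseteq Q\times Q$. \QEDB
\end{df}

Intuitively, $v\dn$ holds the states in which $v$ is entered from above, and
$v\up$ those in which it is left upwards. The aim of this section is the
following theorem.

\begin{theo}\label{t:net}
For every finite set $Q$ and every $c\ge1$ there is a shape $U$ such that
every network over $Q$ on $U$ has fillings $\varphi_0$ and $\varphi_1$, of
value $0$ and $1$ respectively, for which
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\rm(1)] $R(\varphi_0)\subseteq R(\varphi_1)$, and
\item[\rm(2)] every pair in $R(\varphi_1)-R(\varphi_0)$ is joined by more
than $c$ paths under $\varphi_1$.
\end{itemize}
\end{theo}

\begin{proof}
Say that a shape \emph{has defect} $d$ if every network over $Q$ on it has
fillings $\varphi_0,\varphi_1$ of value $0$ and $1$ with
$\delta(R(\varphi_0),R(\varphi_1))\le d$. The shape $\slot$ has defect
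$|Q|$, since a relation is the union of its rows.

\smallskip
\emph{The construction.} Let $V$ have defect $d$. Let $V_N$ be the shape
with root $\gamma$ whose $18$ selectors are slots, and whose list has $N$
cells, with a copy of $V$ for every $x_i$ and $y_j$. Consider a network on
$V_N$. For each copy of $V$ fix two fillings as in the definition of defect,
for the network on that copy. Call them \emph{low} (value $0$) and
\emph{high} (value $1$).

For $0\le s<t\le N$, the cells $s+1,\dots,t$, with their filled
subexpressions, form a box whose relation is a diagram; the left side is the
one nearest to the root. Let $e(s,t)$ be this diagram when all copies of $V$
are low. Let $z_{ij}(s,t)$ be the diagram when $x_i$ and $y_j$ of cell $s+1$
are high and all other copies are low. Color $(s,t)$ with these $82$
diagrams. The number of colors depends on $Q$ only. So by Ramsey's theorem,
for every $n\ge2$ there is an $N$, independent of the network, for which we
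can find $s_0<\dots<s_n$ such that all pairs $(s_g,s_h)$ with $g<h$ have the
same color. Denote this color by $e$ and $z_{ij}$. We note three facts.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] $e$ is idempotent, because $e(s_0,s_1)\,e(s_1,s_2)=e(s_0,s_2)$.
\item[(b)] At most $18d$ rectangles of $e$ cover all the sets $e-z_{ij}$.
This is Lemma~\ref{l:subst}, applied to the $18$ copies of $V$ in cell
$s_0+1$.
\item[(c)] Every string $u$ of $n$ letters from $\{e,z_{11},\dots,z_{99}\}$
describes a filling of the list: its $h$-th letter is used for the
\emph{segment} from $s_{h-1}$ to $s_h$, and all copies outside the segments
are low. If the selectors $a_i$ and $b_j$ are filled with $1$ and the others
with $0$, then the value is $1$ if and only if the letter $z_{ij}$ occurs in
$u$.
\end{itemize}
In (c) the $82$ letters are regarded as distinct, even if some of the
diagrams coincide.

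\smallskip
\emph{Reducing the defect.} Enumerate the letters $z_{ij}$ as
$z_1,\dots,z_{81}$, and form the strings $e_0,\dots,e_{81}$ of
Lemma~\ref{l:chain}. Their lengths depend on $Q$ only. Choose $n$ at least
as large as these lengths, and pad the strings to length $n$ with letters
$e$; this does not change their products. By (a), (b), and
Lemma~\ref{l:chain}, there is an $l$ with
\[
\delta(e_{l-1},e_l)\le\frac{4\cdot18d}{81}=\frac{8d}{9}.
\]
The letter $z_l$ occurs in $e_l$ but not in $e_{l-1}$. Fill the selectors
according to $z_l$, as in (c). Then $e_{l-1}$ and $e_l$ describe fillings
$\varphi_0$ and $\varphi_1$ of value $0$ and $1$, which agree outside the
segments. By Lemma~\ref{l:subst},
$\delta(R(\varphi_0),R(\varphi_1))\le 8d/9$.

So $V_N$ has defect $\lfloor8d/9\rfloor$. Starting from $\slot$ and
repeating this step, we obtain a shape $V$ of defect $0$.

\smallskip
\emph{Multiplying the new paths.} Apply the construction once more, to this
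$V$, with $n=3\omega(c+1)$, and let $U=V_N$. Write $z=z_{11}$ and fill the
selectors accordingly. By (b), $e\subseteq z$. Let $E=e^{3\omega}$ and
$F=(eze)^\omega$; these are strings of equal length, which we call
\emph{blocks}. Let $\varphi_0$ and $\varphi_1$ be described by $E^{c+1}$ and
$F^{c+1}$. Their values are $0$ and $1$, and (1) holds because
$e\subseteq z$.

Consider a pair in $R(\varphi_1)-R(\varphi_0)$. For $0\le h\le c$, the
string $E^hFE^{c-h}$ has the same product as $F^{c+1}$, and so the pair is
joined by a path under the filling that it describes. As $e\subseteq z$,
each passage of this path through a segment can be replaced by a passage
with the same entry and exit under $\varphi_1$. This gives a path $\pi_h$
under $\varphi_1$ whose passages through segments outside block $h+1$ all
have their pair in $e$. Some passage of $\pi_h$ does not have its pair in
$e$, since otherwise the given pair would be in $R(\varphi_0)$. Thus $h$ can
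be recovered from $\pi_h$, and $\pi_0,\dots,\pi_c$ are distinct. This proves
(2).
\end{proof}

\section{Removing the pebbles}\label{s:peb}

An excursion may inspect the whole tree, whereas the edges of a network at a
node may not depend on the filling elsewhere. We therefore fill the slots
with trees that the excursions cannot tell apart. Such trees exist by
induction on the number of pebbles.

Fix $c\ge1$. All alphabets in this section contain $\Omega$. A \emph{test
pair} is a pair $P=(t_0,t_1)$ of expressions of value $0$ and $1$. For a
template $s$ and a filling $\varphi$, the tree $s[\varphi,P]$ is obtained by
putting $t_{\varphi(v)}$ in every slot $v$. If $U$ is a shape and
$\varphi_0,\varphi_1$ have value $0$ and $1$, then
$(U[\varphi_0,P],U[\varphi_1,P])$ is again a test pair, said to be
\emph{derived} from $P$. Derivation is transitive.

\begin{df}
A test pair $P$ \emph{confuses} a pebble automaton $A$ if the following
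holds for every template $s$ over the alphabet of $A$ and all fillings
$\varphi,\psi$: if $A$ has at least one and at most $c$ accepting
computations on $s[\varphi,P]$, then $A$ accepts $s[\psi,P]$. \QEDB
\end{df}

If $P$ confuses $A$, then so does every test pair derived from $P$: replace
the slots of $s$ by the shape $U$.

\begin{lm}\label{l:step}
Let $A$ be a pebble automaton and $P$ a test pair. If $A$ has pebbles,
suppose that $P$ confuses all the automata $A_{pq}$. Then there is a test
pair $P'=(t_0',t_1')$, derived from $P$, such that
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\rm(1)] $P'$ confuses $A$, and
\item[\rm(2)] if $A$ has $c$-ambiguous excursions and accepts $t_0'$, then
it accepts $t_1'$.
\end{itemize}
\end{lm}

\begin{proof}
Let $P=(t_0,t_1)$, and let $Q$ be the set of states of $A$. For a template
$s$ and a node $v$ of $s$ that is not a slot, call the type $(v,p,q)$
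\emph{robust in} $s$ if $A$ has an excursion of this type on $s[\varphi,P]$
for every filling $\varphi$.

\smallskip
\emph{The network of a template.} We define a network $N(s)$ over $Q$ on
$s$. At a node $v$ that is not a slot, there is an edge from a vertex $p$ of
$v\dn$ or $v_i\up$ to a vertex $q$ of $v\up$ or $v_j\dn$ if $A$ can do the
following. Starting at $v$ in state $p$ without pebbles, it makes plain
stay-steps and excursions of robust type, and then a plain step up or to the
$j$-th son, respectively, into state $q$.

For a slot $v$ and $b\in\{0,1\}$, let $s'$ be the template obtained from $s$
by putting $t_b$ in this one slot. The edges for $b$ are the pairs $(p,q)$
such that $A$, starting at the root of this copy of $t_b$ in state $p$, can
leave it upwards in state $q$, using plain steps inside the copy and
excursions whose type is robust in $s'$.

A path of $N(s)$ is \emph{accepting} if it leads from the entry
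$q_{\mathrm{in}}$ to the exit $q_{\mathrm{f}}$. The network has two
properties.
\begin{itemize}
\item[(i)] Every accepting path under $\varphi$ gives an accepting
computation on $s[\varphi,P]$, and different paths give different
computations.

Indeed, robust excursions exist under every filling. The path is recovered
from the computation by listing the plain steps that cross an edge of $s$.

\item[(ii)] Suppose that $A$ has an accepting computation on $s[\varphi,P]$
such that, for each type of excursion it uses, there are at most $c$
excursions of that type on this tree. Then $N(s)$ has an accepting path
under $\varphi$.

Indeed, for such a type $(v,p,q)$, the automaton $A_{pq}$ has between $1$
and $c$ accepting computations on $s[\varphi,P]$ with $v$ marked. Since $P$
confuses $A_{pq}$, the type is robust in $s$, or in the appropriate $s'$ if
$v$ lies in a copy of $t_0$ or $t_1$.
\end{itemize}

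\emph{Finitely many surroundings.} Let $T_{pq}$ be the set of templates $s$
over the marked alphabet such that $A_{pq}$ accepts $s[\varphi,P]$ for all
$\varphi$. This set is regular. To obtain its complement, take the trees
rejected by $A_{pq}$, take their inverse image under the substitution of
$t_0$ and $t_1$ for two new leaf symbols, and relabel both symbols by
$\slot$. (If $A$ has no pebbles, there are no sets $T_{pq}$ to consider.)

Consider unmarked contexts, which may contain slots. Call two of them
equivalent if they give the same quotient of every $T_{pq}$, and their holes
have the same son number or are both the root. There are finitely many
equivalence classes, say $r$. For any template $U$, the part of the network
$N(CU)$ that lies on $U$ depends only on the class of $C$.

Let $U$ be the shape that Theorem~\ref{t:net} gives for
$Q\times\{1,\dots,r\}$ and $c$. The disjoint union of the $r$ networks on
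$U$ is a network over $Q\times\{1,\dots,r\}$. So there are fillings
$\varphi_0,\varphi_1$ of value $0$ and $1$ that satisfy (1) and (2) of that
theorem for each of the $r$ networks. We put
$P'=(U[\varphi_0,P],U[\varphi_1,P])$.

\smallskip
\emph{Proof of} (1). Let $A$ have between $1$ and $c$ accepting computations
on $s[\varphi,P']$, and let $\psi$ be another filling. Let $s^+$ be $s$ with
a copy of $U$ in every slot. There are fillings $\varphi^+$ and $\psi^+$ of
$s^+$, equal to $\varphi_0$ or $\varphi_1$ on each copy, such that
$s[\varphi,P']=s^+[\varphi^+,P]$ and $s[\psi,P']=s^+[\psi^+,P]$.

An excursion in an accepting computation may be exchanged for any other
excursion of its type, so there are at most $c$ of that type. By (ii) and
(i), $N(s^+)$ has between $1$ and $c$ accepting paths under $\varphi^+$.
Take one, and consider a passage through a copy of $U$. Its pair is in
$R(\varphi_0)$, computed in the network on that copy. This is clear if the
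copy is filled with $\varphi_0$. If it is filled with $\varphi_1$, a pair
outside $R(\varphi_0)$ would give more than $c$ accepting paths.

Since $R(\varphi_0)\subseteq R(\varphi_1)$, each of these pairs is available
under both fillings of its copy. Hence $N(s^+)$ has an accepting path under
$\psi^+$, and by (i), $A$ accepts $s[\psi,P']$.

\smallskip
\emph{Proof of} (2). By (ii), $N(U)$ has an accepting path under
$\varphi_0$. Since $R(\varphi_0)\subseteq R(\varphi_1)$, it has one under
$\varphi_1$. By (i), $A$ accepts $t_1'$.
\end{proof}

\begin{lm}\label{l:confuse}
For every test pair $P$ and every finite set of pebble automata, some test
pair derived from $P$ confuses all of them.
\end{lm}

\begin{proof}
We use induction on the largest number $k$ of pebbles. Derived pairs inherit
confusion, so the automata can be treated one after the other. Consider one
of them, $A$. If it has pebbles, the automata $A_{pq}$ have fewer than $k$,
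and by induction we pass to a derived pair that confuses them. Then
Lemma~\ref{l:step}(1) applies.
\end{proof}

\section{Determinism, complement, and logic}\label{s:main}

We can now prove the two results announced in the Introduction.

\begin{theo}\label{t:main}
The language $L$ is accepted by a tree-walking automaton, but not by any
$c$-ambiguous $k$-pebble automaton, for any $c$ and $k$. In particular,
\[
\alpha\text{-}\REG(\text{\rm Tree-walk})\;\not\subseteq\;
\bigcup_{k\ge0}\alpha\text{-}\DREG(\Peb_k).
\]
\end{theo}

\begin{proof}
The first statement is Lemma~\ref{l:upper}. Suppose that a $c$-ambiguous
pebble automaton $A$ accepts $L$. By Lemma~\ref{l:confuse}, applied to the
test pair $(0,1)$, some test pair $(t_0,t_1)$ confuses $A$. As $t_1\in L$,
the automaton has between $1$ and $c$ accepting computations on $t_1$.
Taking the template $\slot$, we see that it accepts $t_0$. But
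$t_0\notin L$.
\end{proof}

\begin{theo}\label{t:compl}
The complement of $L$ is not accepted by any pebble automaton with
$c$-ambiguous excursions, for any $c$. In particular, it is not accepted by
a pebble automaton that is deterministic whenever a pebble is on the tree.
\end{theo}

\begin{proof}
Suppose that $A$ is such an automaton. By Lemma~\ref{l:confuse}, some test
pair confuses all the $A_{pq}$. Let $(t_0',t_1')$ be given by
Lemma~\ref{l:step}. Since $t_0'\notin L$, the automaton accepts $t_0'$. By
part (2) of that lemma it accepts $t_1'$, which is in $L$.

If $A$ is deterministic whenever a pebble is on the tree, then an excursion
of a given type is determined by the state after its first step. So $A$ has
$c$-ambiguous excursions, with $c$ the number of its states.
\end{proof}

The large rank of $\gamma$ and $\sigma$ is only a convenience. Code each of
them by a comb of $18$ new binary symbols. A tree-walking automaton accepts
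the codes of the trees in $L$, as in Lemma~\ref{l:upper}. Conversely, a
pebble automaton on codes is simulated step by step on the original trees,
with the positions of the head and the pebbles inside their combs kept in
the state. So both theorems hold for binary trees too.

Finally we turn to logic. Consider first-order logic on ranked trees, with
predicates for the labels, the $i$-th son relations, and the ancestor
relation. The logic FO+TC extends it with the transitive closure of a
formula $\phi(x,y)$, where $x$ and $y$ are single variables and $\phi$ may
have further free variables. In FO+posTC, every closure lies under an even
number of negations. In FO+DTC, closures are taken of functional relations
only.

We use two known results. By \cite{EngHoo2}, FO+DTC and FO+posTC define
exactly the tree languages accepted by deterministic and by nondeterministic
pebble automata, respectively, where the last pebble may be lifted from a
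distance. By \cite{BSSS}, lifting from a distance does not increase the
power of deterministic or of nondeterministic pebble automata. Together with
Theorem~\ref{t:main} they give the following.

\begin{theo}
On ranked trees, and already on binary trees, {\rm FO+DTC} is strictly less
expressive than {\rm FO+posTC}, and hence than {\rm FO+TC}. \QEDB
\end{theo}

Since FO+TC does not define all regular tree languages \cite{tCaSeg}, the
picture is now
\[
\text{FO+DTC}\;\subsetneq\;\text{FO+posTC}\;\subseteq\;\text{FO+TC}
\;\subsetneq\;\text{regular}.
\]
On strings all four classes coincide. We close with two questions that
remain.
\begin{itemize}
\item Is the middle inclusion proper? The complement of $L$ is a candidate.
Theorem~\ref{t:compl} does not decide this, because an excursion of
unbounded ambiguity can certify that a subexpression has value $1$, and so
need not be robust.
\item Are unambiguous pebble automata more powerful than deterministic ones?
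\end{itemize}

\end{document}
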